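\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\SC}{\textsc{Sparsest Cut}}
\newcommand{\SSE}{\textsc{Small Set Expansion}}
\newcommand{\VSC}{\textsc{Vertex Sparsest Cut}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\VLP}{\mathrm{VLP}}
\newcommand{\problembox}[4]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
#1\hfill\textbf{Parameter:} #3\\ \textbf{Input:} #2\\ \textbf{Question:} #4
\end{minipage}}\end{center}}

\title{Small Sparse Cuts by Ball Carving}
\author{Claude}
\date{Autonomous unpublished manuscript}

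\begin{document}
\maketitle

\begin{abstract}
Anand, Lee, Li and Saranurak (STOC'24) proved that \SSE{} has a polynomial-time $(\OO(\log k),\OO(1))$-approximation, where $k$ is the number of edges in the optimal cut. Their proof constructs a sample set of terminals and then applies randomized rounding to a terminal version of the problem.

We give a short, self-contained proof that needs neither step. We round the standard LP directly, using one deterministic pass of ball carving followed by a sweep. The dependence on $k$ comes from the fact that a nonempty cut has at least one edge.

The same carving lemma gives an $\OO(\log k)$-approximation for \VSC. This removes a $\log\log n\phi$ term from the earlier polynomial-time bound, as Anand et al.\ had asked.
\end{abstract}

\section{Introduction}

For a set $S$ of vertices of a graph $G$, let $\delta_G(S)$ be the set of edges leaving $S$. \SC{} asks for a set of at most half of the vertices that minimizes $|\delta_G(S)|/|S|$. \SSE~\cite{rs10} asks the same among the sets of at most $s$ vertices. On $n$-vertex graphs, the first problem can be approximated within $\OO(\sqrt{\log n})$~\cite{arv09} and the second within $\OO(\log n)$~\cite{racke08}.

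The number $k$ of edges in the optimal cut may be far smaller than $n$. Motivated by kernelization, Wahlstr\"om~\cite{wahlstrom22} asked for a ratio that is polylogarithmic in $k$, and Anand, Lee, Li and Saranurak~\cite{alls24} achieved $\OO(\log k)$. Their proof, the only one we know of, has three stages.
\begin{enumerate}[(i)]
\item They use the Steiner decomposition of Feige and Mahdian~\cite{fm06} to build a \emph{sample set}. This is a set of terminals that meets every sparse set in proportion to its size, whether sparsity is measured in vertices or in terminals.
\item They extend the $\OO(\log s)$-approximation of Hasan and Chwa~\cite{hc16} to terminals. The rounding draws a random threshold, radius and permutation in the style of~\cite{ckr05}, and is repeated until a good cluster appears.
\item They transfer the size and the sparsity of the result from terminals back to vertices.
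\end{enumerate}
In this work we show that the LP for the original instance can be rounded with loss $\OO(\log k)$ by a single greedy procedure.

\subsection{Our results}

\paragraph{Edge cuts.} We use the formulation of~\cite{alls24}.

\problembox{\SSE}{Graph $G$}{$\phi,s$}{Is there a nonempty vertex set $S$ with $|S|\le s$ and $|\delta_G(S)|\le\phi|S|$? If so, find one.}

\begin{definition}
Call such a set $S$ a \emph{solution}. An \emph{$(\alpha,\beta)$-approximation} either correctly declares that there is no solution, or returns a nonempty set $U$ with $|U|\le\beta s$ and $|\delta_G(U)|\le\alpha\phi|U|$.
\end{definition}

The following is the main theorem of~\cite{alls24} (Theorem~1.2 there). Our version is deterministic and has an explicit size bound.

\begin{theorem}\label{thm:main}
\SSE{} has a deterministic polynomial-time $(\OO(\log k),4/3)$-approximation, where $k$ is the least value of $|\delta_G(S)|$ over all solutions $S$.
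\end{theorem}

The algorithm is not given $k$. For $s=\lfloor n/2\rfloor$ the complement of the output $U$ has at least $|U|/2$ vertices, so \SC{} also has an $\OO(\log k)$-approximation.

\paragraph{Vertex cuts.} A \emph{vertex cut} is a partition $(L,C,R)$ of the vertices in which $L$ and $R$ are nonempty and no edge joins them. Its \emph{sparsity} is $|C|/(|C|+\min\{|L|,|R|\})$. \VSC{} asks for a vertex cut of sparsity at most a given $\phi$.

Theorem~1.7 of~\cite{alls24} gives the ratio $\OO(\log k+\log\log n\phi)$ for this problem. Its authors show that sample sets face a barrier at the second term, and they ask whether this term can be removed. For polynomial-time algorithms it can.

\begin{theorem}\label{thm:vertex}
Suppose that $G$ has a vertex cut of sparsity at most $\phi$, and let $k$ be the least value of $|C|$ over all such cuts. Then a vertex cut of sparsity $\OO(\phi\log k)$ can be found in deterministic polynomial time.
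\end{theorem}

The proof of Theorem~\ref{thm:main} does not depend on this extension. We do not revisit the almost-linear time algorithms or the hardness results of~\cite{alls24}.

\subsection{Technical highlight}

Suppose that every small set $U$ has $|\delta_G(U)|>|U|/\tau$. Cut sizes are integers, so every such $U$ in fact has
\[
|\delta_G(U)|\ \ge\ \max\{|U|,\tau\}/\tau .
\]
Thus a set with fewer than $\tau$ vertices may be counted as if it had $\tau$ vertices. A ball-growing argument can then start doubling at size $\tau$, and it loses $\log(s/\tau)$ in place of $\log s$. At the sparsity we aim for, $s/\tau=\OO(k\log k)$. This remark does the work of the sample set.

\subsection{Related work}

\paragraph{LP rounding.} The spreading constraint we use is due to Bansal et al.~\cite{minmax}, and it also underlies~\cite{hc16,alls24}. Growing a ball until its size stops doubling goes back to Awerbuch~\cite{awerbuch85}, and discarding the outer layer to separate the clusters is standard in network decomposition~\cite{ap90,ls93}. Leighton and Rao~\cite{lr99} and Garg et al.~\cite{gvy96} developed region growing for LP metrics. We treat larger radii first, as in the Vitali covering lemma. We then sweep over disjointly supported functions, as in higher-order Cheeger inequalities~\cite{lot14}. Anand~\cite{anand26} recently used a greedy carving order, based on LP volume, for layout problems and expander decomposition, with ratios in terms of $n$.

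\paragraph{Ratios in terms of the cut size.} For balanced separators, Even et al.~\cite{enrs99} and Feige et al.~\cite{fhl08} obtained ratios $\OO(\log k)$ and $\OO(\sqrt{\log k})$. Such results rest on the idea that a ball must contain LP weight comparable to its radius, and our minimum size $\tau$ is a form of this idea. The value of $\tau$ is, up to a constant, the bag size in the Steiner decomposition used in~\cite{alls24}. Our sweep for vertex cuts follows~\cite{fhl08}. The application of Theorem~\ref{thm:main} to multicut mimicking networks has since been improved by Eiben, Sharma and Wahlstr\"om~\cite{esw26}, whose construction avoids \SSE.

\section{Overview}

Suppose that a set of $s$ vertices has $k$ outgoing edges. The LP gives distances $d$ whose total over the edges is at most $k$, and values $y_v$ whose total is at least $s$. The ball of radius $y_v/4$ around $v$ has at most $4s/3$ vertices.

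We take the remaining vertex $v$ with the largest $y_v$ and divide its ball into $\ell=\OO(\log k)$ layers. If sizes below $\tau$ are counted as $\tau$, some layer at most doubles the size. We keep the part inside this layer as a \emph{core}, discard the layer, and repeat. The discarded layers ensure that the cores have disjoint neighbourhoods. Sweeping through all these neighbourhoods therefore uses the length of each edge at most twice. If none of the sweep cuts were sparse, the sweeps would need total length more than $2k$, which is impossible.

\paragraph{Organization of the paper:} Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:carving} proves the carving lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:edge} and Theorem~\ref{thm:vertex} in Section~\ref{sec:vertex}. Section~\ref{sec:open} lists open problems. The only outside result we use is that linear programs can be solved in polynomial time.

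\section{Preliminaries and notation}\label{sec:prelim}

The graph $G=(V,E)$ is undirected and unweighted, with $n$ vertices and $m$ edges. We write $x^+=\max\{x,0\}$. Inside $\OO(\cdot)$, we read $\log k$ as $\log(k+2)$.

\paragraph{Distances.} A \emph{semimetric} $d$ on $V$ is nonnegative and symmetric, has $d(v,v)=0$, and obeys the triangle inequality. For nonempty $X\subseteq V$, let $d(u,X)=\min_{x\in X}d(u,x)$ and $B(X,r)=\{u\in V: d(u,X)\le r\}$. We write $B(v,r)$ for $B(\{v\},r)$. The triangle inequality gives $|d(u,X)-d(w,X)|\le d(u,w)$.

\section{Ball carving with a minimum size}\label{sec:carving}

\begin{lemma}\label{lem:carving}
Let $d$ be a semimetric on $V$, let $A\subseteq V$, let $\tau>0$, and let $\ell\ge1$ be an integer. Suppose that each $v\in A$ has a \emph{width} $h_v>0$ with $|B(v,2\ell h_v)|\le2^\ell\tau$. Then in polynomial time we can find \emph{cores} $K_1,\dots,K_p\subseteq A$ and \emph{centers} $v_i\in K_i$ such that, with $h_i=h_{v_i}$,
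\begin{enumerate}[(a)]
\item the sets $B(K_i,h_i)$ are pairwise disjoint, and $B(K_i,h_i)\subseteq B(v_i,2\ell h_i)$;
\item $\sum_{i}h_i\max\{|K_i|,\tau\}\ge\frac12\sum_{v\in A}h_v$.
\end{enumerate}
\end{lemma}

\begin{algorithm}[H]
\caption{Carving}\label{alg:carving}
\begin{algorithmic}
\State $W\gets A$
\For{$i=1,2,\dots$, as long as $W\ne\emptyset$}
\State Let $v_i$ be a vertex of $W$ of largest width, and let $W_j=W\cap B(v_i,2jh_i)$ for $0\le j\le\ell$.
\State Let $j\ge0$ be the least index with $|W_{j+1}|\le2^{j+1}\tau$.
\State $K_i\gets W_j$, \quad $D_i\gets W_{j+1}$, \quad $W\gets W\setminus D_i$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}
We run Algorithm~\ref{alg:carving}. By hypothesis $|W_\ell|\le2^\ell\tau$, so $j$ exists and $j\le\ell-1$. Round $i$ removes $v_i$, so there are at most $n$ rounds, and the sets $D_i$ partition $A$. Fix a round $i$ and its index $j$.

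(a) Since $K_i\subseteq B(v_i,2jh_i)$, we have $B(K_i,h_i)\subseteq B(v_i,2\ell h_i)$. A later core $K_{i'}$ survived round $i$, so it lies outside $B(v_i,2(j+1)h_i)$. Its distance from $K_i$ is therefore more than $2h_i\ge h_i+h_{i'}$. Hence $B(K_i,h_i)$ and $B(K_{i'},h_{i'})$ are disjoint.

(b) We have $\max\{|K_i|,\tau\}\ge2^j\tau$. This is trivial for $j=0$, and otherwise it follows from the minimality of $j$. Hence $|D_i|\le2\max\{|K_i|,\tau\}$. Every vertex of $D_i$ has width at most $h_i$, so $\sum_{v\in D_i}h_v\le2h_i\max\{|K_i|,\tau\}$. Now sum over $i$.
\end{proof}

\section{Rounding the LP for edge and vertex cuts}

\subsection{\SSE}\label{sec:edge}

For integers $k,s\ge1$, the program $\LP(k,s)$ asks for a semimetric $d$ on $V$ and numbers $y_v\ge0$ such that
\begin{align}
\sum_{u\in V}\bigl(y_v-d(u,v)\bigr)^+&\le s\,y_v\qquad\text{for all }v\in V,\label{eq:spread}\\
\sum_{v\in V}y_v&\ge s,\label{eq:mass}\\
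\sum_{uw\in E}d(u,w)&\le k.\label{eq:cost}
\end{align}
With one auxiliary variable for each term of~\eqref{eq:spread}, this is a linear program of polynomial size. If $|S|=s$ and $|\delta_G(S)|=k$, then $y=\mathbf 1_S$ and $d(u,w)=|y_u-y_w|$ satisfy it. Given a feasible point, set
\begin{equation}\label{eq:param}
\ell=2\lceil\log_2(200k)\rceil,\qquad \tau=\frac{s}{100k\ell},\qquad h_v=\frac{y_v}{8\ell}.
\end{equation}

\begin{observation}\label{obs:ball}
If $y_v>0$, then $|B(v,2\ell h_v)|\le4s/3\le2^\ell\tau$. Also, $\sum_v h_v\ge s/(8\ell)$.
\end{observation}

\begin{proof}
The radius $2\ell h_v$ equals $y_v/4$, so each vertex of the ball contributes at least $3y_v/4$ to~\eqref{eq:spread}. This gives the first inequality. Since $2^{\ell/2}\ge200k$ and $2^{\ell/2}\ge\ell$, we have $2^\ell\tau\ge2s$. The last claim is~\eqref{eq:mass}.
\end{proof}

\begin{lemma}\label{lem:edge}
From a feasible point of $\LP(k,s)$ we can find in polynomial time a nonempty set $U$ with $|U|\le4s/3$ and $|\delta_G(U)|\le|U|/\tau=100\ell\frac ks|U|$.
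\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:carving} to $A=\{v:y_v>0\}$, and define
\begin{equation}\label{eq:f}
f_i(u)=\bigl(h_i-d(u,K_i)\bigr)^+,\qquad U_{i,t}=\{u:f_i(u)>t\}\quad\text{for }0\le t<h_i.
\end{equation}
Then $K_i\subseteq U_{i,t}\subseteq B(K_i,h_i)$, so $1\le|U_{i,t}|\le4s/3$ by (a) and Observation~\ref{obs:ball}. There are at most $n^2$ distinct sets $U_{i,t}$. We return one that minimizes $|\delta_G(U)|/|U|$.

Suppose that all of them have $|\delta_G(U_{i,t})|>|U_{i,t}|/\tau$. Then $|\delta_G(U_{i,t})|$ exceeds $|K_i|/\tau$ and is a positive integer, so it is at least $\max\{|K_i|,\tau\}/\tau$.

An edge $uw$ lies in $\delta_G(U_{i,t})$ for $t$ in an interval of length $|f_i(u)-f_i(w)|\le d(u,w)$. By (a), at most one $f_i$ is nonzero at any vertex, so this interval is nonempty for at most two indices $i$. Using~\eqref{eq:cost}, then (b) and Observation~\ref{obs:ball}, we get
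\[
2k\ \ge\ \sum_i\int_0^{h_i}|\delta_G(U_{i,t})|\,dt
\ \ge\ \frac1\tau\sum_i h_i\max\{|K_i|,\tau\}
\ \ge\ \frac1\tau\cdot\frac{s}{16\ell}\ =\ \frac{100k}{16},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has a component with at most $s$ vertices, return it. Otherwise every solution cuts at least one edge. Go through the integer pairs $(k',s')$ with $1\le k'\le m$, $1\le s'\le\min\{s,n\}$ and $k'\le\phi s'$, in increasing order of $k'$. At the first pair for which $\LP(k',s')$ is feasible, return the set $U$ given by Lemma~\ref{lem:edge}. If there is no such pair, declare that there is no solution.

A solution $S$ with $|\delta_G(S)|=k$ makes the pair $(k,|S|)$ feasible. So the declaration is never wrong, and the pair we use has $k'\le k$. Thus $|U|\le4s/3$ and
\[
\frac{|\delta_G(U)|}{|U|}\ \le\ 200\lceil\log_2(200k')\rceil\,\frac{k'}{s'}\ \le\ 200\lceil\log_2(200k)\rceil\,\phi.\qedhere
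\]
\end{proof}

\subsection{\VSC}\label{sec:vertex}

We may assume that $G$ is connected, since otherwise it has a vertex cut with $C=\emptyset$. The program $\VLP(k,s)$ keeps~\eqref{eq:spread} and~\eqref{eq:mass}. It has new variables $b_u\ge0$, and it replaces~\eqref{eq:cost} by
\begin{equation}\label{eq:vcost}
\sum_{u\in V}b_u\le k,\qquad d(u,w)\le b_u+b_w\quad\text{for all }uw\in E.
\end{equation}
A vertex cut with $|L|=s$ and $|C|=k$ gives the feasible point $y=\mathbf 1_L$, $d(u,w)=|y_u-y_w|$, $b=\mathbf 1_C$. We keep the parameters~\eqref{eq:param}, so Observation~\ref{obs:ball} still holds. We write $b(X)=\sum_{u\in X}b_u$.

One vertex can be adjacent to the neighbourhoods of many cores, so we can no longer charge each core for its own boundary. Instead we sweep around all the cores at once. We carve only around vertices whose balls contain enough weight $b$ to pay for the minimum size $\tau$. The other vertices are cut off by deleting the vertices with large $b_u$.

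\begin{lemma}\label{lem:vertex}
Suppose that $G$ is not complete and $s\le n/2$. From a feasible point of $\VLP(k,s)$ we can find in polynomial time a vertex cut of sparsity at most $450\ell k/s$.
\end{lemma}

\begin{proof}
Call a vertex $v$ with $y_v>0$ \emph{heavy} if $b(B(v,h_v))\ge h_v/4$, and \emph{light} otherwise. Apply Lemma~\ref{lem:carving} to the set of heavy vertices, and define $f_i$ and $U_{i,t}$ by~\eqref{eq:f}. The balls $B(v_i,h_i)$ are disjoint by (a), and their centers are heavy, so $\sum_ih_i\le4k$. Together with (b), this gives
\begin{equation}\label{eq:vmass}
\sum_ih_i|K_i|+\sum_{v\text{ light}}\frac{h_v}2\ \ge\ \frac12\sum_vh_v-4k\tau\ \ge\ \frac s{16\ell}-\frac s{25\ell}\ >\ \frac s{50\ell}.
\end{equation}

Let $H=\max_vh_v$. For $0<t<H$ define
\[
Z_t=\{u:\ t\le b_u,\ \text{ or }\ |f_i(u)-t|\le b_u\text{ for some }i\}.
\]
At most one $f_i(u)$ is nonzero, so $u\in Z_t$ for a set of $t$ of measure at most $3b_u$. Hence $\int_0^H|Z_t|\,dt\le3k$. Let $M_t$ be the union of $Z_t$ and all components of $G-Z_t$ that have at most $2n/3$ vertices. Note that $4s/3\le2n/3$.

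\emph{We have $K_i\subseteq M_t$ for $t<h_i$.} If an edge $uw$ has $f_i(u)>t\ge f_i(w)$, then
\[
|f_i(u)-t|+|f_i(w)-t|=f_i(u)-f_i(w)\le d(u,w)\le b_u+b_w,
\]
so $u$ or $w$ is in $Z_t$. Thus no edge of $G-Z_t$ leaves $U_{i,t}$. This set contains $K_i$ and has at most $4s/3$ vertices.

\emph{A light vertex $v$ lies in $M_t$ for $t<h_v/2$.} Otherwise its component in $G-Z_t$ has more vertices than $B(v,h_v)$. Follow a simple path in this component from $v$ to the first vertex $u$ outside the ball. Since $u\notin Z_t$, we have $b_u<t$. Summing~\eqref{eq:vcost} along the path gives $d(v,u)\le2b(B(v,h_v))+b_u<h_v/2+t<h_v$, a contradiction.

The cores are disjoint and contain no light vertex, so~\eqref{eq:vmass} now gives $\int_0^H|M_t|\,dt>s/(50\ell)$. Hence some $t$ has $|Z_t|<\gamma|M_t|$, where $\gamma=150\ell k/s$. We can find it because $Z_t$ changes at only $\OO(n)$ values of $t$.

It remains to divide the components of $G-Z_t$ into two sides $L$ and $R$. If some component has more than $2n/3$ vertices, let it be $R$, and let $L=M_t\setminus Z_t$. Otherwise $M_t=V$. In this case add components to $L$, largest first, until $|L|\ge n/3$ or none is left, and let $R$ be the rest. Then $|L|,|R|\le2n/3$. In both cases $|Z_t|+\min\{|L|,|R|\}\ge|M_t|/3>0$, so
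\[
\frac{|Z_t|}{|Z_t|+\min\{|L|,|R|\}}<3\gamma.
\]
If both sides are nonempty, return $(L,Z_t,R)$. If not, the inequality says that $3\gamma>1$, and any vertex cut will do. For example, take two nonadjacent vertices as its sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Go through the integer pairs with $1\le k'\le n$, $1\le s'\le n/2$ and $k'/(k'+s')\le\phi$, in increasing order of $k'$. Apply Lemma~\ref{lem:vertex} to the first pair for which $\VLP(k',s')$ is feasible. The promised cut, with $L$ as its smaller side, makes $(k,|L|)$ feasible, so $k'\le k$. No vertex cut has sparsity above $1$. Hence, with $\ell=\OO(\log k')$, the output has sparsity at most
\[
450\ell\min\{1,k'/s'\}\ \le\ 900\ell\,\frac{k'}{k'+s'}\ =\ \OO(\phi\log k).\qedhere
\]
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

\paragraph{Running time.} Our algorithms solve linear programs with $\Theta(n^2)$ variables. Two questions of~\cite{alls24} are therefore not settled here: whether \SSE{} and \VSC{} can each be approximated within $\mathrm{polylog}(k)$ in almost-linear time.

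\paragraph{A smaller ratio.} For balanced cuts the ratio $\OO(\sqrt{\log k})$ is known~\cite{fhl08}. Can carving be combined with semidefinite programming to obtain this ratio for \SC{} when the optimal cut is unbalanced?

\end{document}
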